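\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Horn}{Horn}

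\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Siegel's problem in two variables]{Siegel's problem for bivariate hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the restriction of a holonomic bivariate Horn system to an algebraic
curve, for all parameters and all curves. We prove that it has a three-step
filtration whose middle quotient is semisimple and whose outer quotients come
from univariate hypergeometric equations. As a consequence, Siegel's problem
has a negative answer even if hypergeometric functions of two variables are
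allowed: we give an explicit $E$-function and an explicit $G$-function that are
transcendental over the field generated by all bivariate hypergeometric
functions with algebraic arguments. We obtain the corresponding statement for
values of $E$-functions, and we exhibit two hypergeometric single sums whose
product is not a linear combination of single sums.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the classical interest in hypergeometric series comes from the number
of other functions that can be written in terms of them. Siegel turned this
observation into a precise question. A power series $\sum a_nz^n$ with
algebraic coefficients is a \emph{$G$-function} if it satisfies a linear
differential equation over $\Qbar(z)$, and both the conjugates of $a_n$ and the
common denominator of $a_0,\dots,a_n$ grow at most exponentially. In that case
$\sum a_nz^n/n!$ is an \emph{$E$-function}. Siegel asked whether every
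$E$-function is a polynomial in $z$ and hypergeometric $E$-functions
\cite[p.~58]{Si}. The analogous question for $G$-functions, in which algebraic
functions may be substituted for the variable, was formulated by Fischler and
Rivoal \cite{FR}.

Gorelov proved that Siegel's question has a positive answer for equations of
order at most two \cite{Go}. The general case was settled by Fres\'an and
Jossen \cite{FJ}, who showed that the $E$-function
\begin{equation}\label{eq:FJ}
\sum_{n=0}^{\infty}\ \sum_{l=0}^{\lfloor 2n/3\rfloor}
\frac{(\frac14)_{n-l}}{(2n-3l)!\,(2l)!}\;z^n
\end{equation}
is a counterexample. Here $(a)_n=a(a+1)\cdots(a+n-1)$. For $G$-functions,
partial results are due to Dreyfus and Rivoal \cite{DR}, and the question was
answered in the negative by Fres\'an, Lam and Qin \cite{FLQ}.

There is a sense in which \eqref{eq:FJ} is hypergeometric after all. Its summand
is a ratio of factorials of linear forms in $n$ and $l$, so it is the
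restriction to a line of a bivariate hypergeometric series in the sense of Horn
\cite{Ho}. One is led to ask Siegel's question again, now allowing the functions
of Appell, Horn, Humbert and Kamp\'e de F\'eriet, and their analogues of every
order. The proofs in \cite{FJ} and \cite{FLQ} use the classification of the
Galois groups of univariate hypergeometric equations \cite{BH,Ka}. No such
classification is available for restrictions of bivariate systems to curves:
the rank is unbounded, the restriction may split in unexpected ways, and the
curve may lie in the singular locus.

The goal of this article is to answer the bivariate question. Define two
sequences of rational numbers by
\[
\sum_{n=0}^\infty u_nt^n=\big((1-t)(1-2t^3)\big)^{-1/5},\qquad
s_n=\sum_{1\le i\le j\le n}\frac1{ij},
\]
and let $K(z)={}_2F_1(\frac12,\frac12;1;z)$. We will show that the $E$-function
\begin{equation}\label{eq:f}
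f(z)=\sum_{n=0}^\infty u_n\,s_n\,\frac{z^n}{n!}
\end{equation}
and the $G$-function
\begin{equation}\label{eq:g}
g(z)=\int_0^z\frac{K(x)^5}{x}\left(\int_0^x\frac{K(t)^5}{1-t}\,dt\right)dx
\end{equation}
are not algebraic over any field generated by bivariate hypergeometric
functions (Theorem~\ref{thm:main}). These functions may have any order and any
complex parameters, and they may be evaluated at arbitrary algebraic functions
of $z$. Since $f$ is the restriction of a Horn series in three variables to a
monomial curve, the number two cannot be increased for this example.

Two consequences concern numbers and sums. The values of $f$ at nonzero
algebraic points are transcendental over all values of bivariate hypergeometric
$E$-functions at algebraic points. Moreover, although $u_n$ and $s_n$ are
hypergeometric single sums, $u_ns_n$ is not a linear combination of single
sums. We also note that, up to a constant, $f$ is the second derivative of a
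bivariate Horn series with respect to a parameter, restricted to a curve. Such
derivatives are known to be Horn series in more variables \cite{BKM}, and our
result shows that the extra variable cannot always be avoided.

Our starting point is the description of bivariate Horn systems with generic
parameters by Dickenstein, Matusevich and Sadykov \cite{DMS}; see
\cite{DMM,BMW} for its extension to more variables. For Siegel's problem the
special parameters are the difficult ones, and what has to be controlled is how
the composition factors of the system are glued together along a curve. This is
done in Theorem~\ref{thm:structure}. Following Loeser and Sabbah \cite{LS}, we
regard a $D$-module on a torus as a module over the polynomial ring in the Euler
operators, and we combine this with Mochizuki's semisimplicity theorem
\cite{Mo}. From \cite{FJ} we borrow the use of a Goursat lemma for Lie algebras,
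and the idea of exploiting the regular polygon formed by the exponents of a
confluent hypergeometric equation. Series in three or more variables remain out
of reach; we discuss them in Section~\ref{sec:last}.

\section{Bivariate hypergeometric functions with algebraic arguments}
\label{sec:def}

Let $T=(\C^*)^2$, with coordinates $y_1,y_2$ and Euler operators
$\theta_i=y_i\partial_{y_i}$. We write $\theta=(\theta_1,\theta_2)$ and denote
by $D=\C[y_1^{\pm1},y_2^{\pm1}]\langle\theta_1,\theta_2\rangle$ the ring of
differential operators on $T$. Similarly $D_t=\C[t^{\pm1}]\langle\theta_t\rangle$.
We refer to \cite{HTT} for generalities on $D$-modules.

\begin{definition}\label{def:horn}
A \emph{Horn module} is a holonomic module $M=D/J$, where the left ideal $J$ is
generated by operators of the form
\begin{equation}\label{eq:binomial}
Q(\theta)-y^vP(\theta),\qquad v\in\Z^2,\quad P,Q\in\C[\theta],
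\end{equation}
and contains such an operator with $PQ\ne0$ for each of $v=(1,0)$ and $v=(0,1)$.
\end{definition}

Every holonomic bivariate system $\Horn(\mathcal B,c)$ of \cite{DMS} defines a
Horn module, whether or not the rows of $\mathcal B$ add up to zero.
Holonomicity has to be imposed, since the solutions of a nonholonomic Horn
system can involve an arbitrary function \cite[Example 3.1]{DMS}. We will see in
Lemma~\ref{lem:series} that no Horn series is lost in this way.

Fix $z_0\in\C$. Let $\cU$ be the field of formal Puiseux series in $z-z_0$, and
let $\kk\subset\cU$ be the algebraic closure of $\C(z)$. A \emph{differential
module} over $\kk$ is a finite-dimensional $\kk$-vector space with a
connection $\partial$. Given a holonomic $D$-module $M$ and
$\varphi=(\varphi_1,\varphi_2)\in(\kk^*)^2$, the substitution
$y_i\mapsto\varphi_i$ defines
\[
\varphi^*M=\kk\otimes_{\C[y_1^{\pm1},y_2^{\pm1}]}M,\qquad
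\partial(a\otimes m)=a'\otimes m+\sum_{i=1}^2a\,\frac{\varphi_i'}{\varphi_i}\otimes\theta_im .
\]
This is a differential module, because inverse images preserve holonomicity.
The functor $\varphi^*$ is right exact. We define $\psi^*$ in the same way for
$\psi\in\kk^*$ and modules in one variable.

\begin{definition}
A \emph{Horn function} is an element of $\cU$ lying in the image of a
$\kk[\partial]$-linear map $\varphi^*M\to\cU$, for some Horn module $M$ and some
$\varphi\in(\kk^*)^2$. We denote by $\cH\subset\cU$ the differential field
generated over $\kk$ by all Horn functions.
\end{definition}

For instance, if $F$ is a solution of $J$ that is holomorphic at
$\varphi(z_0)\in T$, then $F(\varphi_1(z),\varphi_2(z))$ is a Horn function, and
so are the partial derivatives of $F$ evaluated at $\varphi$. The curve
$\varphi$ is allowed to lie in the singular locus of $M$.

Our main result is the following. It is proved in Sections~\ref{sec:E}
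and~\ref{sec:G}.

\begin{theorem}\label{thm:main}
The $E$-function $f$ in \eqref{eq:f} is transcendental over $\cH$. So is every
branch, holomorphic at $z_0$, of the $G$-function $g$ in \eqref{eq:g}.
\end{theorem}

To state the structural result on which it rests we need one more notion. By a
\emph{hypergeometric module} we mean a composition factor of the differential
module over $\C(t)$ defined by an operator $Q(\theta_t)-tP(\theta_t)$ with
$PQ\neq0$.

\begin{definition}\label{def:univariate}
A differential module over $\kk$ is \emph{univariate} if each of its composition
factors either has rank one, or is a composition factor of $E\otimes\psi^*H$,
where $E$ has rank one, $H$ is a hypergeometric module and $\psi\in\kk$ is not
constant.
\end{definition}

This class is closed under subquotients and extensions.

\begin{theorem}\label{thm:structure}
Let $M$ be a Horn module and $\varphi\in(\kk^*)^2$. Then $V=\varphi^*M$ has
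submodules $V_1\subseteq V_2\subseteq V$ such that $V_1$ and $V/V_2$ are
univariate and $V_2/V_1$ is semisimple.
\end{theorem}

The same conclusion then holds for a finite direct sum of modules $\varphi^*M$.
The applications to values and to single sums are
Corollaries~\ref{cor:values} and~\ref{cor:sums}.

\section{Some observations about Horn series}

Call a function $c\colon\Z\to\C$ a \emph{hypergeometric sequence} if there are
nonzero polynomials $p,q$ with $q(n)c(n+1)=p(n)c(n)$ for all $n$. It is enough to
have this for all but finitely many $n$, since $p$ and $q$ can be multiplied by a
common factor. Geometric sequences, Pochhammer symbols and their reciprocals
(extended by zero where undefined), and indicator functions of half-lines are
examples. A \emph{proper term} is a function on $\Z^2$ of the form
\[
c(w)=R(w)\prod_{j=1}^Nc_j(b_j\cdot w),
\]
where $R$ is a polynomial, $b_j\in\Z^2\setminus\{0\}$, and the $c_j$ are
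hypergeometric sequences. The formal series $\sum_wc(w)y^w$ is a \emph{Horn
series}.

\begin{lemma}\label{lem:series}
Every Horn series lies in the image of a $D$-linear map from a Horn module to
the $D$-module of formal series $\sum_{w\in\Z^2}a_wy^w$.
\end{lemma}

\begin{proof}
The factor $R$ corresponds to the operator $R(\theta)$, so we may assume $R=1$.
Let $v\in\Z^2$. Iterating the recurrences for the $c_j$, we find nonzero
polynomials $P_v,Q_v$ with $Q_v(w+v)c(w+v)=P_v(w)c(w)$, each of which is a
product of univariate polynomials in those forms $b_j\cdot w$ that have
$b_j\cdot v\ne0$. The operators $H_v=Q_v(\theta)-y^vP_v(\theta)$ annihilate the
series. It remains to see that they generate a holonomic ideal.

Let $(y,\xi)$ be a point of its characteristic variety with $\xi\neq0$, where
$\xi_i$ is the symbol of $\theta_i$. Suppose that $b_j\cdot\xi\ne0$ whenever
$b_j\cdot v\ne0$. Then the leading forms of $P_v$ and $Q_v$ do not vanish at
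$\xi$. Since the principal symbol of $H_v$ vanishes at $(y,\xi)$, they have the
same degree, and $y^v$ is determined by $\xi$. If $\xi$ lies on none of the
lines $b_j\cdot\xi=0$, this applies to every $v$, and $\xi$ determines $y$. If
$\xi$ lies on one of these lines, it applies to a nonzero integer vector $v$ on
that line, and $y$ is confined to a curve. Hence the characteristic variety has
dimension at most two.
\end{proof}

\begin{example}
Let $F$ be a Horn series supported on $\N^2$. If $z_0=0$ and
$\varphi_1,\varphi_2\in\kk^*$ vanish at the origin, then $F(\varphi_1,\varphi_2)$
is a Horn function, even if $F$ diverges. If $F$ converges, its analytic
continuations also give Horn functions. The solutions of univariate
hypergeometric equations, composed with algebraic functions, are Horn functions
as well: take $J=\langle Q(\theta_1)-y_1P(\theta_1),\,\theta_2\rangle$. Thus
Theorem~\ref{thm:main} contains the negative answers to both of the original
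questions.
\end{example}

\begin{example}\label{ex:sums}
A \emph{single sum} is a sequence $a_n=\sum_{l\in\Z}c(n,l)$, $n\geq 0$, where $c$ is a
proper term and each sum has finitely many nonzero terms. The Horn series
$\sum c(n,l)y_1^ny_2^l/n!$, summed over $n\geq0$, lies in the $D$-module
$\C[y_2^{\pm1}](\!(y_1)\!)$, on which the substitution $\varphi=(z,1)$ is defined.
Hence $\sum a_nz^n/n!$ is a Horn function for $z_0=0$. The series \eqref{eq:FJ}
is of this kind. The same argument with $\varphi=(z^N,1)$ applies to
$\sum a_nz^{Nn+r}/(Nn+r)!$.

Our two sequences are single sums:
\begin{equation}\label{eq:sums}
u_n=\sum_{0\le 3l\le n}\frac{(\frac15)_l\,(\frac15)_{n-3l}}{l!\,(n-3l)!}\,2^l,
\qquad
s_n=\sum_{l=1}^n\frac{(-1)^{l-1}}{l^2}\binom nl .
\end{equation}
The second formula is classical. It follows by taking the coefficient of
$\eps^2$ in the partial fraction expansion
\begin{equation}\label{eq:partial}
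\frac{n!}{(1+\eps)_n}=\prod_{i=1}^n\Big(1+\frac\eps i\Big)^{-1}
=\sum_{l=0}^n(-1)^l\binom nl\frac{\eps}{l+\eps}.
\end{equation}
Substituting \eqref{eq:sums} in \eqref{eq:f} writes $f$ as a triple
hypergeometric series.
\end{example}

\section{Composition factors of a Horn module}\label{sec:factors}

For a $D$-module $M$ on a torus, let $\chi(M)$ be the rank of $M$ as a module
over the polynomial ring in the Euler operators. The word \emph{torsion} will
refer to this module structure. The number $\chi$ is additive in exact
sequences, and it does not change under monomial changes of coordinates. The
torsion elements of $M$ form a $D$-submodule. The two lemmas below are in the
spirit of \cite{LS}; we include their short proofs.

\begin{lemma}\label{lem:onevar}
Let $H$ be a simple $D_t$-module. Suppose that a nonzero element of $H$ is
annihilated by $Q(\theta_t)-t^nP(\theta_t)$, where $n\geq1$ and $P,Q$ are not
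both zero. Then $\psi^*H$ is univariate for every $\psi\in\kk^*$. The hypothesis
holds if $\chi(H)\le1$.
\end{lemma}

\begin{proof}
If $\psi$ is constant, then $\psi^*H$ is a trivial differential module. If
$PQ=0$, then $H$ is generated by an eigenvector of $\theta_t$, and $\psi^*H$ has
rank at most one. In the remaining case $\psi^*H$ is a quotient of the pullback
by $\psi^n$ of the module defined by $Q(n\theta_t)-tP(n\theta_t)$. Finally, if
$\chi(H)\le1$, then $h$ and $th$ are linearly dependent over $\C[\theta_t]$ for
every $h\in H$.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $S$ be a simple holonomic torsion $D$-module, and let $\fp\subset\C[\theta]$
be an associated prime of $S$. Then one of the following holds.
\begin{enumerate}
\item The ideal $\fp$ is maximal, and $S$ is the rank one connection $D/D\fp$.
\item There are monomial coordinates $(t,x)$ on $T$ and $\gamma\in\C$ such that
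$\fp=\langle\theta_x-\gamma\rangle$ and $S=\bigoplus_{n\in\Z}x^nH$. Here $H$ is
the kernel of $\theta_x-\gamma$, and it is a simple torsion-free $D_t$-module
with $\chi(H)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m\in S$ whose annihilator in $\C[\theta]$ is $\fp$. If $\fp$ is maximal
we obtain (1). Otherwise $\fp=\langle p\rangle$ with $p$ irreducible, and the
annihilator of $y^wm$ is $\langle p(\theta-w)\rangle$. If these ideals were
pairwise distinct, the sum of the modules $\C[\theta]y^wm$ would be direct. Then
$S$ would have Gelfand--Kirillov dimension at least three, which is impossible
for a holonomic module. So $p$ is invariant under a nonzero integer
translation. Being irreducible, it is a scalar multiple of $b\cdot\theta-\gamma$,
with $b\in\Z^2$ primitive. Choose monomial coordinates with
$\theta_x=b\cdot\theta$.

The operator $\theta_x$ commutes with $D_t$ and acts on $x^nH$ by $\gamma+n$.
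Hence every $D_t$-submodule $H'$ of $H$ gives a $D$-submodule
$\bigoplus_nx^nH'$ of $S$. It follows that $S=\bigoplus_nx^nH$ and that $H$ is
simple. Since $m\in H$ is not torsion over $\C[\theta_t]$, the module $H$ is
torsion-free. Being a proper quotient of $D_t$, it has finite rank over
$\C[\theta_t]$.
\end{proof}

Any simple torsion-free $H$ can occur in case (2). The binomial form of
\eqref{eq:binomial} is what restricts $H$ when $S$ comes from a Horn module.

\begin{proposition}\label{prop:factors}
A Horn module $M$ has submodules $M_1\subseteq M_2\subseteq M$ such that
$M_2/M_1$ is zero or simple with $\chi(M_2/M_1)=1$, and such that $\varphi^*M_1$
and $\varphi^*(M/M_2)$ are univariate for all $\varphi\in(\kk^*)^2$.
\end{proposition}

\begin{proof}
Let $m_w$ be the class of $y^w$. As a $\C[\theta]$-module, $M$ is presented by
the generators $m_w$, $w\in\Z^2$, and the relations
\begin{equation}\label{eq:relations}
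Q(\theta-w)\,m_w=P(\theta-w-v)\,m_{w+v},
\end{equation}
one for each $w$ and each generator \eqref{eq:binomial} of $J$. The operators
with $v=(1,0)$ and $v=(0,1)$ show that $\chi(M)\le1$. Let $M_1$ be the torsion
submodule. If $M_1=M$, put $M_2=M$. Otherwise let $M_2/M_1$ be a simple submodule
of $M/M_1$; it is torsion-free, so it has $\chi=1$. In both cases $M/M_2$ is
torsion.

Let $N$ be $M_1$ or $M/M_2$, and let $S$ be a composition factor of $N$. By right
exactness it suffices to prove that $\varphi^*S$ is univariate. This is clear in
case (1) of Lemma~\ref{lem:torsion}. In case (2), $\varphi^*S$ is the tensor
product of $\psi^*H$ and a module of rank one, where $\psi=t(\varphi)$. So we need
to check that $H$ satisfies the hypothesis of Lemma~\ref{lem:onevar}.

Put $p=\theta_x-\gamma$ and localize at $\fp=\langle p\rangle$. The ring
$\C[\theta]_\fp$ is a discrete valuation ring with residue field $\C(\theta_t)$.
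Since $t$ commutes with $p$, the localizations of $D$-modules are modules over
the skew ring $\C[\theta]_\fp[t^{\pm1}]$, and subquotients are taken over this
ring. The module $S_\fp=\C(\theta_t)\otimes_{\C[\theta_t]}H$ is simple. By
Lemma~\ref{lem:torsion}, the localization of every composition factor of $N$ is
zero or of this form, so $N_\fp$ has finite length over $\C[\theta]_\fp$.
Therefore $S_\fp$ is a subquotient of some $p^iN_\fp/p^{i+1}N_\fp$, and hence of
$N_\fp/pN_\fp$.

Let $\overline M=M_\fp/pM_\fp$. If $N=M/M_2$, then $N_\fp/pN_\fp$ is a quotient of
$\overline M$. If $N=M_1$, it is a submodule of $\overline M$, because $M/M_1$ is
torsion-free. Thus $S_\fp$ is a subquotient of $\overline M$. Moreover
$\overline M$ has finite dimension over $\C(\theta_t)$, since $(M_1)_\fp$ and
$(M/M_2)_\fp$ have finite length and $(M_2/M_1)_\fp$ is torsion-free of rank at
most one.

By \eqref{eq:relations}, the vector space $\overline M$ is presented by the $m_w$
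and relations with at most two terms. It is therefore the direct sum of the
distinct lines spanned by the nonzero images of the $m_w$. These finitely many
lines are permuted by $t$, so some power $t^n$, $n\geq1$, preserves each of them.
Over $\C(\theta_t)[t^{\pm n}]$, the module $\overline M$ is then a direct sum of
lines, and so is its subquotient $S_\fp$. Clearing denominators in one of these
lines, we obtain $0\neq h\in H$ and nonzero $P,Q$ with
$Q(\theta_t)h=t^nP(\theta_t)h$.
\end{proof}

\section{Vanishing cycles and restriction to a curve}\label{sec:restriction}

It remains to restrict the simple module $M_2/M_1$. If the curve lies in the
singular locus, the result need not be semisimple. The failure is measured by
vanishing cycles, and we bound these in terms of $\chi$. The first step of the
next proof is an elementary inequality which, for regular holonomic modules,
also follows from the index formula of Franecki and Kapranov \cite{FK}.

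\begin{lemma}\label{lem:bound}
Let $M$ be a holonomic $D$-module on a split torus over a field $\F$ of
characteristic zero, and let $\xi$ denote the symbols of the Euler operators. Let
$C=\{\tau=0\}$ be an irreducible reduced hypersurface whose conormal variety
dominates the $\xi$-space. Let $\cO$ be the local ring at the generic point of
$C$, and $\partial_\tau$ a derivation of $\cO$ with $\partial_\tau\tau=1$. Suppose
that $M_\cO=\cO\otimes M$ has an exhaustive decreasing filtration by
$\cO$-submodules $U^j$, $j\in\Z$, such that
\[
\tau U^j\subseteq U^{j+1},\qquad \partial_\tau U^j\subseteq U^{j-1},
\]
and $\partial_\tau\colon\gr_U^j\to\gr_U^{j-1}$ is injective for $j<0$. Then
$\dim_{\cO/\tau\cO}\gr_U^{-1}\le\chi(M)$.
\end{lemma}

\begin{proof}
Choose a good filtration $\cF_\bullet$ of $M$, and let $\mu$ be the multiplicity of
$\gr^\cF M$ along the conormal variety of $C$. Elements of $M$ whose symbols are
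linearly independent over $\F[\xi]$ are linearly independent over $\F[\theta]$.
Hence $\F(\xi)\otimes_{\F[\xi]}\gr^\cF M$ has dimension at most $\chi(M)$. By the
dominance assumption, $\mu$ is the length of a localization of this module. So
$\mu\le\chi(M)$.

Now localize $\cF_\bullet$ at $\cO$. Over the generic point of $C$, the
characteristic variety is contained in the union of the zero section and the
conormal line. Hence $\cF_n/\cF_{n-1}$ has length $\mu$ over $\cO$ for large $n$.
The image of $\cF_n$ in $M_\cO/U^0$ is finitely generated and killed by a power of
$\tau$. Its length $\ell_n$ is therefore finite, and $\ell_n\le\mu n+O(1)$.

Let $e_1,\dots,e_r\in U^{-1}$ be linearly independent in $\gr_U^{-1}$, and choose
$n_0$ so that they lie in $\cF_{n_0}$. The map $\partial_\tau$ is $\cO$-linear on
$\gr_U$. So for $0\le i\le n$, the elements
$\partial_\tau^ie_1,\dots,\partial_\tau^ie_r$ of $\cF_{n_0+n}$ are linearly
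independent in $\gr_U^{-1-i}$. Thus $\ell_{n_0+n}\geq r(n+1)$, and $r\le\mu$.
\end{proof}

We recall some standard facts; see \cite{MM}. Let $S$ be a holonomic module on a
smooth variety, and let $C=\{\tau=0\}$ be a smooth reduced hypersurface. The
Kashiwara--Malgrange filtration $U^\bullet S$ is normalized so that
$\tau\partial_\tau$ has a minimal polynomial on $\gr_U^j$ whose roots have real part
in $[j,j+1)$. In particular it has the properties required in
Lemma~\ref{lem:bound}. The unipotent nearby cycles $\Psi\subseteq\gr^0_U$ and
vanishing cycles $\Phi\subseteq\gr_U^{-1}$ are the generalized eigenspaces for the
eigenvalues $0$ and $-1$. They are holonomic modules on $C$, and $S/\tau S$ is the
cokernel of $\tau\colon\Phi\to\Psi$. If $S$ has no nonzero submodule or quotient
supported on $C$, then $\partial_\tau\colon\Psi\to\Phi$ is surjective and
$\tau\colon\Phi\to\Psi$ is injective. Writing $\nu$ for the nilpotent endomorphism
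$\tau\partial_\tau$ of $\Psi$, we then have
\begin{equation}\label{eq:nearby}
S/\tau S\cong\Psi/\nu\Psi,\qquad\Phi\cong\Psi/\ker\nu .
\end{equation}

The following deep result is part of a conjecture of Kashiwara. It holds without
any regularity assumption.

\begin{theorem}[{Mochizuki \cite[Theorem 19.4.2]{Mo}}]\label{thm:mochizuki}
If $S$ is a semisimple algebraic holonomic $D$-module, then the graded pieces of
the monodromy filtration $W_\bullet$ of $\nu$ on $\Psi$ are semisimple.
\end{theorem}

\begin{proposition}\label{prop:simple}
Let $S$ be a simple holonomic $D$-module on $T$ with $\chi(S)\le1$, and let
$\varphi\in(\kk^*)^2$. Then $\varphi^*S$ has a semisimple submodule with univariate
quotient.
\end{proposition}

\begin{proof}
If $\varphi$ is constant, then $\varphi^*S$ is trivial. Otherwise $\varphi$ is a
generic point of an irreducible curve $C=\{\tau=0\}\subset T$. It identifies $\kk$
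with an algebraic closure of $\C(C)$, and $\varphi^*S$ is obtained from the generic
fiber of $S/\tau S$ by extension of scalars. If the support of $S$ is not $T$, this
fiber is zero: either $S$ vanishes near the generic point of $C$, or it is
supported on $C$ and $\tau$ acts surjectively there. We may thus assume that $S$
has full support, so that \eqref{eq:nearby} holds on the smooth part of $C$.

Let $\Psi_0$ be the image of $\ker\nu$ in $\Psi/\nu\Psi$. The monodromy filtration
satisfies $\ker\nu\subseteq W_0$ and $\ker\nu\cap W_{-1}=\ker\nu\cap\nu\Psi$. Hence
$\Psi_0$ embeds in $\gr_0^W\Psi$, and it is semisimple by
Theorem~\ref{thm:mochizuki}. Semisimplicity is preserved on passing to the generic
fiber and to an algebraic extension. The quotient of $\Psi/\nu\Psi$ by $\Psi_0$ is a
quotient of $\Phi$. So it is enough to show that $\Phi$ gives a univariate module
over $\kk$.

Suppose first that $C$ is not a translate of a subtorus. Then its conormal variety
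dominates the $\xi$-plane. Indeed, otherwise a form
$\xi_1\,dy_1/y_1+\xi_2\,dy_2/y_2$ with constant $\xi\ne0$ would vanish on $C$.
Taking residues shows that $\xi$ is proportional to an integer vector, and then a
nontrivial monomial is constant on $C$. By Lemma~\ref{lem:bound}, $\Phi$ has
generic rank at most one, and we are done.

Suppose now that $C=\{t=t_0\}$ in suitable monomial coordinates $(t,x)$, and take
$\tau=t-t_0$. Then $\Phi$ is a holonomic $D_x$-module, and by
Lemma~\ref{lem:onevar} it suffices to prove that $\chi(\Phi)\le1$. Put
$\F=\C(\theta_x)$. The operator $\theta_x$ commutes with $D_t$ and preserves
$U^\bullet S$. Hence $S_\F=\F\otimes_{\C[\theta_x]}S$ is a filtered $D$-module on
the one-dimensional torus over $\F$, with $\chi(S_\F)\le1$ and graded pieces
$\F\otimes_{\C[\theta_x]}\gr_U^jS$. Let $e_1,\dots,e_r\in U^{-1}S_\F$ be linearly
independent in $\gr_U^{-1}S_\F$. The submodule they generate has $\chi\le1$, so
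each of its elements is annihilated by a nonzero operator, and it is holonomic.
With the induced filtration it satisfies the hypotheses of Lemma~\ref{lem:bound}
at the point $t_0$. Therefore $r\le1$, and $\chi(\Phi)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $M_1\subseteq M_2$ as in Proposition~\ref{prop:factors}, and let $V_1$ be the
image of $\varphi^*M_1$ in $V$. It is univariate, and we have an exact sequence
\[
\varphi^*(M_2/M_1)\longrightarrow V/V_1\longrightarrow\varphi^*(M/M_2)\longrightarrow0 .
\]
Define $V_2/V_1$ to be the image of the semisimple submodule of
$\varphi^*(M_2/M_1)$ given by Proposition~\ref{prop:simple}. Then $V/V_2$ is an
extension of two univariate modules.
\end{proof}

\section{Galois theory of univariate modules}\label{sec:galois}

We use differential Galois theory as presented in \cite{PS}. Let $L$ be a
Picard--Vessiot extension of $\kk$. Its Galois group $G$ is connected, because
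$\kk$ is algebraically closed. The Lie algebra $\fg$ of $G$ consists of the
$\kk$-derivations of $L$ that commute with $\partial$. If a differential module $V$
becomes trivial over $L$, we write $\omega(V)$ for the representation of $G$ on the
horizontal vectors of $L\otimes V$. The functor $\omega$ is a tensor equivalence
onto the category of representations of $G$. In particular, if $V$ is semisimple,
then the image of $\fg$ in $\fgl(\omega(V))$ is reductive.

Finitely many elements of $\cU$ that satisfy linear differential equations over
$\kk$ generate a differential field with constants $\C$. This field embeds in
some $L$, and $L$ can be chosen to trivialize any finite list of modules.

We fix the following setting for the next two sections. Let $V$ be a finite direct
sum of modules $\varphi^*M$ with $M$ a Horn module, and let $\cH_V\subset\cU$ be the
field generated over $\kk$ by the image of a $\kk[\partial]$-linear map $V\to\cU$.
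Every finite subset of $\cH$ lies in such a field. Let $V_1\subseteq V_2\subseteq V$
be as in Theorem~\ref{thm:structure}, and put
\[
W=V_1\oplus V/V_2 .
\]
For the composition factors of $W$, fix finitely many triples $(E,\psi,H)$ as in
Definition~\ref{def:univariate}. We take $L\supseteq\cH_V$ large enough to trivialize
$V$, all these $E$ and $\psi^*H$, and the other modules that will appear. Note that
\begin{equation}\label{eq:kills}
\text{if $X\in\fg$ acts as zero on $\omega(V)$, then $X$ vanishes on $\cH_V$,}
\end{equation}
since the map $V\to\cH_V\subseteq L$ is an element of the dual of $\omega(V)$.

The following is a form of Goursat's lemma; compare \cite{FJ,FLQ}.

\begin{lemma}\label{lem:goursat}
Let $\pi\colon\fg\to\fs$ be a surjection onto a simple Lie algebra. Suppose that
$\pi$ does not factor through the action of $\fg$ on any of the $\omega(\psi^*H)$.
Then the kernel of the action on $\omega(W)$ maps onto $\fs$.
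\end{lemma}

\begin{proof}
The image of an ideal of $\fg$ is $0$ or $\fs$. If two ideals map onto $\fs$, so does
their bracket, and hence their intersection. The kernels of the actions on the
$\omega(\psi^*H)$ map onto $\fs$ by hypothesis, and so does $[\fg,\fg]$. The
intersection of all these ideals acts as zero on every composition factor of
$\omega(W)$. A suitable term of its lower central series then acts as zero on
$\omega(W)$, and it still maps onto $\fs$.
\end{proof}

We need only two classical properties of an operator $Q(\theta_t)-tP(\theta_t)$
with $PQ\neq0$; see \cite{BH} and \cite[Chapter 3]{Ka}. They pass to its
composition factors.
\begin{enumerate}
\item[(a)] If $\deg P=\deg Q$, all its singularities are regular. At most one of
them lies in $\C^*$, and the monodromy $\gamma$ around it satisfies
$\operatorname{rank}(\gamma-1)\le1$.
\item[(b)] If $d=|\deg P-\deg Q|>0$, it has no singularity in $\C^*$ and is regular
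at one of $0,\infty$. At the other point each determining factor is $0$ or
$\zeta c\,t^{\pm1/d}$, where $\zeta^d=1$ and the sign and $c\in\C^*$ are fixed.
\end{enumerate}
Here the determining factors are the exponents $q$ of the exponential parts $e^q$
of the formal solutions. Fix a place of $\kk$ above $z=\infty$.

\begin{lemma}\label{lem:cyclotomic}
Let $H$ be a hypergeometric module and let $\psi\in\kk$ be nonconstant. Suppose that
$z$ and $az$ are determining factors at $\infty$ of a module in the Tannakian
category generated by $\psi^*H$. Then $a$ lies in a cyclotomic field.
\end{lemma}

\begin{proof}
The module $\psi^*H$ must be irregular at $\infty$, so we are in case (b) and
$\psi(\infty)$ is the irregular point. Let $q$ be the polar part of
$c\psi^{\pm1/d}$. The determining factors of $\psi^*H$ lie in the group
$\Z[e^{2\pi i/d}]\,q$. The same is then true for all subquotients of its tensor
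constructions.
\end{proof}

The Gauss equation
\begin{equation}\label{eq:gauss}
z(1-z)K''+(1-2z)K'-\tfrac14K=0
\end{equation}
has Galois group $\mathrm{SL}_2$ over $\kk$. Suppose that $L$ contains its
Picard--Vessiot field $\cK$, and let $\pi\colon\fg\to\fsl_2$ be the restriction
map. Choose a Levi subalgebra of $\fg$, and let $\fs$ be its unique simple ideal on
which $\pi$ is nonzero. The next lemma can also be read off from the
classification in \cite{BH,Ka}.

\begin{lemma}\label{lem:weights}
The weights of $\fs\cong\fsl_2$ on $\omega(W)$ lie between $-2$ and $2$.
\end{lemma}

\begin{proof}
Since $\fs$ acts as zero on representations of dimension one, it is enough to
consider a representation $\omega(\psi^*H)$ on which $\fs$ acts nontrivially.
Identify $t$ with $\psi$, so that $\kk$ is an algebraic closure of $\C(t)$. Let
$\Gamma$ be the Galois group of $H$ over $\C(t)$. It is reductive, and its Lie algebra
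is the image of $\fg$. The image $\fa$ of $\fs$ is a simple ideal of $\Lie\Gamma$.
The projection $\fg\to\fa$ kills the radical of $\fg$ and the other simple ideals of
the Levi subalgebra, so it has the same kernel as $\pi$. The representation $\fa$ of
$G$ therefore corresponds to the traceless endomorphisms of the Gauss module, which
have only regular singularities.

Let $\fb$ be the sum of the $\Gamma$-conjugates of $\fa$. Over $\kk$, the module
corresponding to $\fb$ is a direct sum of Galois conjugates of the one
corresponding to $\fa$. So it has only regular singularities as a module over
$\C(t)$, and its monodromy group is Zariski dense in the image of $\Gamma$ in
$\mathrm{GL}(\fb)$. This image is not commutative. As $\pi_1(\C^*)$ is commutative,
we must be in case (a), and $\gamma$ acts nontrivially on some conjugate of $\fa$.
Conjugate ideals have the same weights on $\omega(\psi^*H)$, so we may assume that
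this conjugate is $\fa$.

Choose $X\in\fa$ with $Z=\gamma X\gamma^{-1}-X\ne0$. Since
$Z=[\gamma-1,X]\gamma^{-1}$, its rank is at most two. The ideal
$\gamma\fa\gamma^{-1}$ either equals $\fa$ or commutes with it. In both cases
$Z=Z_1+Z_2$, where $0\neq Z_1\in\fa$ and $Z_2$ commutes with $\fa$. On a nonzero
isotypic component $\Sym^a\C^2\otimes\C^b$ of $\omega(\psi^*H)$, the operator $Z$
has the form $Z_1\otimes1+1\otimes Z_2$. A nonzero element of $\fsl_2$ has a cyclic
vector in $\Sym^a\C^2$, so the kernel of $Z$ on this component has dimension at most
$b$. Its rank is then at least $ab$, and $a\le2$.
\end{proof}

\section{An $E$-function that is not bivariate hypergeometric}\label{sec:E}

We realize $f$ as a second order term in a deformation of a system of rank five.
Groups of the kind that appear are familiar from parameterized differential
Galois theory \cite{CS}, but the computation below is direct.

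Let $a_0=0$ and $a_1=1$, and let $a_2,a_3,a_4$ be the cube roots of $2$. Then
$u(t)=\sum u_nt^n=\prod_{j=1}^4(1-a_jt)^{-1/5}$. We work over the ring
$R=\C[\eps]/\langle\eps^3\rangle$. For $0\le j\le4$ define
\[
\sum_{n=0}^\infty u_{j,n}t^n=\frac{u(t)}{1-a_jt},\qquad
Y_j=\sum_{n=0}^\infty\frac{u_{j,n}}{(1+\eps)_n}\,z^n .
\]
Write the column vector with entries $Y_j$ as $Y=Y^{(0)}+\eps Y^{(1)}+\eps^2Y^{(2)}$.
By \eqref{eq:partial}, $f=Y_0^{(2)}$.

Put $\mu_0=\eps-\frac45$ and $\mu_1=\dots=\mu_4=\frac15$. The logarithmic derivative
of $u$ gives $(n+\eps)u_n=\sum_i\mu_iu_{i,n}$. Together with
$u_{j,n}=a_ju_{j,n-1}+u_n$, this shows that
\begin{equation}\label{eq:system}
zY_j'=(a_jz-\eps)Y_j+\sum_{i=0}^4\mu_iY_i,\qquad 0\le j\le4 .
\end{equation}
We view \eqref{eq:system} as a system of rank $15$ over $\C(z)$. Its only
singularities are $0$ and $\infty$, and its solutions form a free $R$-module of rank
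five. The $u_{j,n}$ are Taylor coefficients of algebraic functions, and the
coefficients of $n!/(1+\eps)_n$ in $R$ have denominators dividing
$\operatorname{lcm}(1,\dots,n)^2$. Hence all fifteen series $Y_j^{(i)}$ are
$E$-functions.

\begin{lemma}\label{lem:group}
The Lie algebra of the Galois group $\Gamma\subseteq\mathrm{GL}_5(R)$ of
\eqref{eq:system} over $\C(z)$ contains $\fsl_5(R)$.
\end{lemma}

\begin{proof}
Since the $a_j$ are distinct, there is a formal fundamental matrix at $\infty$ of
the form
\[
\widehat F\cdot\operatorname{diag}\big(e^{a_jz}z^{\mu_j-\eps}\big),\qquad
\widehat F\in\mathrm{GL}_5(R[[1/z]]).
\]
In the corresponding basis $e_0,\dots,e_4$, the group $\Gamma$ contains the formal
monodromy $\operatorname{diag}(\exp2\pi i(\mu_j-\eps))$. It also contains the
exponential torus, which consists of the matrices $\operatorname{diag}(\kappa(a_j))$,
where $\kappa\colon\C\to\C^*$ is any group homomorphism \cite[Chapter 3]{PS}.

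We first study the reduction $\Gamma_0\subseteq\mathrm{GL}_5(\C)$ of $\Gamma$ modulo
$\eps$. For $\eps=0$ we have $\sum\mu_i=0$, so the residue of \eqref{eq:system} at the
origin is nilpotent and the monodromy is unipotent. The component group of
$\Gamma_0$ is the Galois group of a finite unramified cover of $\C^*$, so it is
generated by the monodromy. Unipotent elements lie in the identity component, and
therefore $\Gamma_0$ is connected.

Every integer relation $\sum n_ja_j=0$ with $\sum n_j=0$ is a multiple of
$(-3,0,1,1,1)$. Hence the twenty differences $a_i-a_j$, $i\neq j$, are distinct. As
$\Lie\Gamma_0$ is normalized by the exponential torus, it is spanned by diagonal
matrices and by some of the elementary matrices $E_{ij}$. Suppose that some $E_{ij}$
with $i\ne j$ is missing, and let $I$ consist of $j$ and all $l$ with
$E_{lj}\in\Lie\Gamma_0$. The span of the $e_l$, $l\in I$, is a proper subspace stable
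under $\Lie\Gamma_0$, hence under $\Gamma_0$. The determinant on this subspace is a
character of $\Gamma_0$, which corresponds to a first order equation over $\C(z)$.
The character is trivial on the unipotent monodromy, so the solutions of this
equation are single-valued. For a first order equation this implies that the formal
monodromy at $\infty$ is trivial. But it equals $\exp(2\pi i|I|/5)\neq1$. We conclude
that $\Lie\Gamma_0\supseteq\fsl_5$.

Let $\mathfrak q$ be the image of $\Lie\Gamma$ in
$\fgl_5(R)/R\cong\fsl_5(R)$. We have shown that it maps onto $\fsl_5$. The logarithm
of the unipotent part of the formal monodromy is $2\pi i\eps(E_{00}-1)$, so
$\mathfrak q$ contains $\eps Z$ for some nonzero $Z\in\fsl_5$. Since $\fsl_5$ is
simple, for every $Z'\in\fsl_5$ it contains an element congruent to $\eps Z'$ modulo
$\eps^2$. The brackets of such elements span $\eps^2\fsl_5$. Thus
$\mathfrak q=\fsl_5(R)$, and $[\Lie\Gamma,\Lie\Gamma]=\fsl_5(R)$.
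\end{proof}

The first assertion of Theorem~\ref{thm:main} is contained in the following.

\begin{proposition}\label{prop:E}
The five entries of $Y^{(2)}$ are algebraically independent over the field
$\cH(Y^{(0)},Y^{(1)})$.
\end{proposition}

\begin{proof}
It suffices to prove this with $\cH_V$ in place of $\cH$, in the setting of
Section~\ref{sec:galois}. We may assume that $L$ contains all $Y_j^{(i)}$ and
trivializes \eqref{eq:system}. Let $F=F^{(0)}+\eps F^{(1)}+\eps^2F^{(2)}$ be a
fundamental matrix, and define $\sigma\colon\fg\to\fgl_5(R)$ by $XF=F\sigma(X)$.
Extending the base field to $\kk$ does not change the Lie algebra of a Galois group,
so $\sigma(\fg)\supseteq\fsl_5(R)$ by Lemma~\ref{lem:group}. Let
$\bar\sigma\colon\fg\to\fsl_5(R)$ be $\sigma$ modulo scalars, and let
$\pi\colon\fg\to\fsl_5$ be its reduction modulo $\eps$.

Suppose that $\pi$ factors through the action on some $\omega(\psi^*H)$. The kernel of
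the action of $G$ on that space then has finite normal image in $\mathrm{PGL}_5$, so
this image is trivial. Consequently the module of endomorphisms of the system
\eqref{eq:system} with $\eps=0$ lies in the Tannakian category generated by $\psi^*H$.
Its determining factors include $z$ and $\sqrt[3]2\,z$. This contradicts
Lemma~\ref{lem:cyclotomic}, since $\sqrt[3]2$ lies in no abelian extension of $\Q$.

Let $\fa\subseteq\fg$ be the kernel of the action on $\omega(W)$. By
Lemma~\ref{lem:goursat}, $\pi(\fa)=\fsl_5$. The only ideals of $\fsl_5(R)$ are the
$\eps^i\fsl_5(R)$, so $\bar\sigma(\fa)=\fsl_5(R)$. Let $\fn\subseteq\fa$ be the kernel
of the action of $\fa$ on $\omega(V_2/V_1)$. As $V_2/V_1$ is semisimple, $\fa/\fn$ is an
ideal in a reductive Lie algebra, and hence is reductive. So is its quotient
$\fsl_5(R)/\bar\sigma(\fn)$, which forces $\bar\sigma(\fn)\supseteq\eps\,\fsl_5(R)$.
Scalars do not affect brackets, and we obtain
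\begin{equation}\label{eq:big}
\sigma\big([\fa,[\fn,\fn]]\big)\supseteq\eps^2\fsl_5 .
\end{equation}

On the other hand, $\fn$ acts as zero on all three graded pieces of $\omega(V)$. So
$[\fn,\fn]$ kills $\omega(V_2)$ and maps $\omega(V)$ into $\omega(V_1)$. The elements of
$\fa$ kill $\omega(V_1)$ and map $\omega(V)$ into $\omega(V_2)$. Therefore
$[\fa,[\fn,\fn]]$ acts as zero on $\omega(V)$, and it vanishes on $\cH_V$ by
\eqref{eq:kills}.

Write $Y=Fc$ with $c\in R^5$. The reduction $c_0\in\C^5$ of $c$ is nonzero, because
$Y^{(0)}\ne0$. By \eqref{eq:big}, for each $Z\in\fsl_5$ there is a derivation $X$ of $L$
that vanishes on $\cH_V$ and satisfies $XY=\eps^2F^{(0)}Zc_0$. The vector $Zc_0\in\C^5$
is arbitrary. We thus find five derivations that vanish on
$\cH_V(Y^{(0)},Y^{(1)})$ and send $Y^{(2)}$ to the five columns of the invertible matrix
$F^{(0)}$. The Jacobian criterion finishes the proof.
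\end{proof}

\section{A $G$-function that is not bivariate hypergeometric}\label{sec:G}

The series $g$ is a $G$-function, since $K$ is one and $G$-functions are closed under
products and integration. All determining factors of its differential equation
vanish, so we use Lemma~\ref{lem:weights} in place of Lemma~\ref{lem:cyclotomic}.

Let $\cK$ be the Picard--Vessiot field of \eqref{eq:gauss} over $\kk$, and let
$\cP\subset\cK$ be the $\C$-span of all products of five solutions. This is the
irreducible representation of $\mathrm{SL}_2$ with highest weight five.

\begin{lemma}\label{lem:primitive}
Let $r=c_1/(1-z)+c_2/z$ with $c_1,c_2\in\C$. If $rP$ has a primitive in $\cK$ for every
$P\in\cP$, then $c_1=c_2=0$.
\end{lemma}

\begin{proof}
Suppose that $r\ne0$. The primitives in $\cK$ of the elements of $r\cP$ form a
representation of $\mathrm{SL}_2$, which is an extension of $\cP$ by $\C$. It splits, so
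there is an equivariant linear map $\rho\colon\cP\to\cK$ with $\rho(P)'=rP$.

Embed $\kk$ in the field $\Pi$ of Puiseux series in $z$. Equation \eqref{eq:gauss} has
solutions $K_0$ and $K_0\log z+K_1$, where $K_0,K_1$ are power series and $K_0(0)=1$.
So we may regard $\cK$ as a subfield of $\Pi(\log z)$. The substitutions
$\log z\mapsto\log z+c$, for $c\in\C$, induce automorphisms of $\cK$ over $\kk$ that fix
$K_0$. They therefore fix $\rho(K_0^5)$, which must lie in $\Pi$. The derivative of a
Puiseux series has no term in $1/z$, and hence $c_2=0$. Since \eqref{eq:gauss} is
invariant under $z\mapsto1-z$, the same argument gives $c_1=0$, a contradiction.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:G}
Let $K\in\cU$ be any nonzero solution of \eqref{eq:gauss}, and suppose that $A,g\in\cU$
satisfy $A'=K^5/(1-z)$ and $g'=AK^5/z$. Then $g$ is transcendental over $\cH$.
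\end{proposition}

\begin{proof}
We work in the setting of Section~\ref{sec:galois}. We may assume that $L$ contains
$K$, $A$, $g$ and $\cK$, and also primitives $A_P$ of $P/(1-z)$ and $B_P$ of $P/z$ for all
$P\in\cP$. Let $\pi$ and $\fs$ be as in Lemma~\ref{lem:weights}, and let $\fu=\ker\pi$.
If $X\in\fu$, then $XA_P$ and $XB_P$ are constants that do not depend on the choice of
primitives. This defines an $\fs$-equivariant linear map
\[
\delta\colon\fu\longrightarrow\cP^*\oplus\cP^*,\qquad
\delta(X)=(P\mapsto XA_P,\ P\mapsto XB_P).
\]

We claim that $\delta$ is surjective. Otherwise, since $\cP^*$ is irreducible, there is
$(c_1,c_2)\neq(0,0)$ such that $\fu$ annihilates $c_1A_P+c_2B_P$ for all $P$. These
elements are then algebraic over $\cK$. Their normalized traces lie in $\cK$ and have
the same derivatives, which contradicts Lemma~\ref{lem:primitive}.

Choose the semisimple element $h$ of an $\fsl_2$-triple in $\fs$ so that $hK=-K$. There
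is $\lambda\in\cP^*$ of weight $5$ with $\lambda(K^5)=1$. By surjectivity and complete
reducibility, we find $X_1,X_2\in\fu$ with
\[
[h,X_i]=5X_i,\qquad\delta(X_1)=(\lambda,0),\qquad\delta(X_2)=(0,\lambda).
\]
Put $B=B_{K^5}$. Then $X_1A=X_2B=1$ and $X_1B=X_2A=0$. Since $g'=AB'$, both $X_1g-B$ and
$X_2g$ are constants. Hence
\begin{equation}\label{eq:one}
[X_2,X_1]\,g=1 .
\end{equation}

By Lemma~\ref{lem:weights}, any two eigenvalues of $h$ on $\omega(W)$ differ by at most
four. So $X_1$ and $X_2$ act as zero on $\omega(V_1)$ and on $\omega(V/V_2)$. The image
of $\fg$ in $\fgl(\omega(V_2/V_1))$ is reductive, and the image of $\fs$ is an ideal in
it. The eigenvalues of $\operatorname{ad}h$ on that image therefore lie in
$\{0,\pm2\}$, and $X_1,X_2$ act as zero on $\omega(V_2/V_1)$ too. It follows that
$[X_2,X_1]$ acts on $\omega(V)$ through a linear map $\omega(V/V_2)\to\omega(V_1)$. This
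map raises weights by ten, so it is zero.

By \eqref{eq:kills}, the derivation $[X_2,X_1]$ vanishes on $\cH_V$, and so on every
element of $L$ that is algebraic over $\cH_V$. By \eqref{eq:one}, $g$ is not such an
element.
\end{proof}

\begin{remark}
The only property of $V$ used in the last two sections is the existence of the
filtration in Theorem~\ref{thm:structure}. So Theorem~\ref{thm:main} remains true if we
adjoin to $\cH$ the solutions in $\cU$ of all univariate modules and of all irreducible
linear differential equations over $\kk$. These include the derivatives of the functions
${}_pF_q(\psi(z))$ with respect to their parameters, and the counterexamples of
\cite{FLQ}.
\end{remark}

\section{Values, single sums, and further research directions}\label{sec:last}

In this section $z_0=0$. We use two results on $E$-functions. The Siegel--Shidlovskii
theorem \cite{Sh} states that, if a vector $e$ of $E$-functions satisfies a first order
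linear system over $\Qbar(z)$ with no pole at $\alpha\in\Qbar^*$, then the transcendence
degree of $\Qbar(e(\alpha))$ over $\Qbar$ equals that of $\Qbar(z,e)$ over $\Qbar(z)$. A
theorem of Beukers \cite[Theorem 1.5]{Be} applies to a vector of $E$-functions that are
linearly independent over $\Qbar(z)$ and satisfy a first order linear system. It writes
this vector as $Be$, where $B$ is a square matrix over $\Qbar[z]$ and $e$ is a vector of
$E$-functions satisfying a system with coefficients in $\Qbar[z,1/z]$.

\begin{corollary}\label{cor:values}
For every $\alpha\in\Qbar^*$, the number $f(\alpha)$ is transcendental over the field
generated by the values at algebraic points of all $E$-functions in $\cH$.
\end{corollary}

\begin{proof}
The field $\cH$ is stable under $z\mapsto cz$ for $c\in\Qbar^*$, and values at the origin
are algebraic. So it is enough to consider the values at $\alpha$ of finitely many nonzero
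$E$-functions $h_1,\dots,h_r\in\cH$. Apply Beukers' theorem to each vector
$(h_i,h_i',\dots,h_i^{(d_i-1)})$, where $d_i$ is the order of the minimal differential
equation of $h_i$, and collect the resulting $E$-functions in one vector $e$. Its entries
lie in $\cH$, it satisfies a system with no pole at $\alpha$, and
$h_i(\alpha)\in\Qbar(e(\alpha))$.

By \eqref{eq:system}, the Siegel--Shidlovskii theorem applies at $\alpha$ to both
$(e,Y^{(0)},Y^{(1)})$ and $(e,Y^{(0)},Y^{(1)},Y^{(2)})$. The two transcendence degrees
differ by five, by Proposition~\ref{prop:E}. Thus the entries of $Y^{(2)}(\alpha)$, one of
which is $f(\alpha)$, are algebraically independent over $\Qbar(e(\alpha))$.
\end{proof}

\begin{corollary}\label{cor:sums}
The product $u_ns_n$ of the two single sums \eqref{eq:sums} is not a linear combination
of single sums. This remains so if equality is only required for large $n$, and if a
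different combination may be used for each of the sequences $n\mapsto u_{Nn+r}s_{Nn+r}$,
$0\le r<N$, for some $N\geq 1$.
\end{corollary}

\begin{proof}
Otherwise, by Example~\ref{ex:sums}, $f$ would be the sum of a polynomial and finitely
many Horn functions.
\end{proof}

We expect that for every $m$ some $E$-function is transcendental over all hypergeometric
functions of $m$ variables, but we have not proved this for any $m\geq3$. The obstacle is
already visible for $m=3$. The torsion composition factors then come from bivariate
systems, so the role of the modules $\psi^*H$ is taken by restrictions of simple bivariate
modules to arbitrary curves. Proposition~\ref{prop:simple} says nothing about which simple
modules occur in such a restriction, and we have no analogue of
Lemmas~\ref{lem:cyclotomic} and~\ref{lem:weights} for them. A concrete question is whether
arbitrarily high symmetric powers of the Gauss module \eqref{eq:gauss} can occur.

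The same lack of information explains why the equations for $f$ and $g$ are reducible,
unlike those in \cite{FJ,FLQ}. It would be interesting to find an $E$-function or a
$G$-function that is transcendental over $\cH$ and satisfies an irreducible equation, and
to determine the smallest possible order of a counterexample.

\end{document}
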